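\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\la}{\lambda}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Conditional measures: a short proof]{A short proof of Bufetov's theorem on conditional measures of determinantal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov showed that a rigid determinantal process on the line, governed by a projection with the division property and a growth bound, becomes an orthogonal polynomial ensemble once the particles outside a compact interval are fixed. We give a short self-contained proof. All first-order Palm measures are compared with one auxiliary determinantal measure, and the theorem then follows from the symmetry of the Campbell measures. Quasi-invariance is not used. A separate argument shows that the rigidity hypothesis follows from the other two.
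\end{abstract}
\maketitle

\section{Formulation of the main result.}

\subsection{Conditional measures and Palm measures.}
Let $U\subset\R$ be open, and let $\Conf(U)$ be the space of locally finite subsets of $U$. Write $\#_B(X)$ for the number of particles of $X$ in $B$. For a point process $\Prob$ on $U$, we denote by $\Prob(\cdot\,|X;U\setminus B)$ the conditional law of the particles in $B$, given that the remaining particles form the set $X\setminus B$. Following Ghosh and Peres \cite{Ghosh}, \cite{GP}, we call $\Prob$ \emph{rigid} if, for each compact $B\subset U$, the number $\#_B(X)$ almost surely equals a Borel function of $X\setminus B$.

Throughout, $\Pi(x,y)$ is a continuous kernel on $U\times U$ that defines the orthogonal projection onto a nonzero closed subspace $L$ of the complex space $L_2(U,dx)$. The functions in $L$ are continuous, and $\Pi$ is the reproducing kernel of $L$. We put
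$$
L(p)=\{\varphi\in L:\varphi(p)=0\},\qquad dm(x)=\Pi(x,x)\,dx .
$$
From now on $\Prob=\Prob_\Pi$ is the determinantal measure with kernel $\Pi$. For $l\le\dim L$, its reduced Palm measures $\Prob^{\bp}$, $\bp=(p_1,\dots,p_l)$, are defined for almost every $\bp$ by the identity
\begin{equation}\label{palm}
\E\sum_{\bp\subset X}F(\bp,X\setminus\bp)=\int_{U^l}\det\Pi(p_i,p_j)\int F(\bp,Y)\,d\Prob^{\bp}(Y)\,d\bp .
\end{equation}
Here $F\ge0$ is Borel, and the sum runs over ordered $l$-tuples of distinct particles of $X$. By the theorem of Shirai and Takahashi \cite{ST}, for $l=1$ one can take as $\Prob^p$ the determinantal measure of the projection onto $L(p)$. We always use this version.

The first hypothesis is the division property. Projections with integrable kernels have it \cite{B-quasi}.

\begin{assumption}\label{div}
For all $p\in U$ and $\varphi\in L(p)$, the function $\varphi(x)/(x-p)$ belongs to $L$.
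\end{assumption}

\subsection{The trace-class and the Hilbert--Schmidt cases.}
The second hypothesis limits the growth of the intensity.

\begin{assumption}\label{growth}
$\displaystyle\int_U\frac{dm(x)}{1+x^2}<\infty$.
\end{assumption}

Put $\la_0(x)=x/(1+x^2)$, and fix a bounded real Borel function $\la$ such that
\begin{equation}\label{la}
\int_U|\la-\la_0|\,dm<\infty .
\end{equation}
This covers both cases considered in \cite{B-cond}. In the \emph{trace-class case}, $\int(1+|x|)^{-1}dm<\infty$ and $\la=0$. In the \emph{Hilbert--Schmidt case}, $\la$ is any continuous function with $\sup|x^2\la(x)-x|<\infty$. Let $\chi_R$ be the indicator of $[-R,R]$.

\begin{proposition}\label{reg}
Under Assumptions \ref{div} and \ref{growth}, we have $\Pi(p,p)>0$ for all $p\in U$, and the following holds.
\begin{enumerate}
\item For all $p,q\in U$, the limit
\begin{equation}\label{psi}
\Psi_{p,q}(X)=\lim_{R\to\infty}\exp\Bigl(2(p-q)\int\chi_R\la\,dm\Bigr)\prod_{x\in X,\,|x|\le R}\Bigl(\frac{x-p}{x-q}\Bigr)^2
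\end{equation}
exists in $L_1(\Prob^q)$. There are a sequence $R_n\to\infty$ and a Borel set $\Omega\subset\Conf(U)$ such that the limit along $R_n$ exists for all $X\in\Omega$, $p\in U$, $q\in U\setminus X$. The set $\Omega$ is stable under adding or removing a particle, and has full measure for $\Prob$ and for every $\Prob^q$.
\item There is a positive Borel function $\rho$ on $U$ such that
\begin{equation}\label{rho}
\int\Psi_{p,q}\,d\Prob^q=\frac{\rho(q)\,\Pi(p,p)}{\rho(p)\,\Pi(q,q)},\qquad p,q\in U .
\end{equation}
\end{enumerate}
\end{proposition}

On $\Omega$, the symbol $\Psi_{p,q}$ always means the limit along $R_n$. Write $\Delta(\bp)=\prod_{i<j}(p_i-p_j)$.

\begin{theorem}[Bufetov \cite{B-cond}]\label{main}
Let Assumptions \ref{div} and \ref{growth} hold, and let $\Prob$ be rigid.

1. Let $l\le\dim L$. For almost all $\bp,\bq\in U^l$, the measures $\Prob^{\bp}$ and $\Prob^{\bq}$ are equivalent, and
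$$
\frac{d\Prob^{\bp}}{d\Prob^{\bq}}(X)=\frac{\det\Pi(q_i,q_j)}{\det\Pi(p_i,p_j)}\,\frac{\Delta(\bp)^2}{\Delta(\bq)^2}\,\prod_{i=1}^l\frac{\rho(p_i)}{\rho(q_i)}\,\Psi_{p_i,q_i}(X).
$$

2. Let $I\subset U$ be a compact interval. For $\Prob$-almost every $X$, the measure $\Prob(\cdot\,|X;U\setminus I)$ is the ensemble of $l=\#_I(X)$ particles in $I$ with density
$$
Z(I,X)^{-1}\prod_{1\le i<j\le l}(t_i-t_j)^2\prod_{i=1}^l\rho_{I,X}(t_i),
$$
where $Z(I,X)$ normalizes the density and the positive weight $\rho_{I,X}$ satisfies
$$
\frac{\rho_{I,X}(p)}{\rho_{I,X}(q)}=\frac{\rho(p)}{\rho(q)}\,\Psi_{p,q}(X\setminus I),\qquad p,q\in I .
$$
\end{theorem}

{\bf Remarks.} 1. These statements contain Theorem 1.1, Proposition 1.3 and Theorem 1.4 of \cite{B-cond}, in the numbering of the arXiv version. The kernel is assumed smooth there, while we need only continuity. In the trace-class case the product in \eqref{psi} converges absolutely.

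2. A complex $\la$, such as $(x+i)^{-1}$, is also allowed in \cite{B-cond}. Its imaginary part is $m$-integrable, so it multiplies $\Psi_{p,q}$ by a constant of modulus one and $\rho(p)/\rho(q)$ by the inverse constant. The theorem is unaffected. We take $\la$ real so that $\rho$ is positive.

\smallskip
The following two complements are proved in Section \ref{compl}. They play no part in the proof of Theorem \ref{main}.

\begin{proposition}\label{rigid}
Assumptions \ref{div} and \ref{growth} imply that $\Prob$ is rigid.
\end{proposition}

\begin{corollary}[\cite{B-cond}]\label{sine}
For the sine-process, Theorem \ref{main} holds with $\rho=1$ and
$\Psi_{p,q}(X)=\lim_{R\to\infty}\prod_{x\in X,\,|x|\le R}(x-p)^2/(x-q)^2$.
\end{corollary}

Rigidity was proved by Ghosh \cite{Ghosh} for the sine-process, by Bufetov \cite{B-rigid} for integrable kernels obeying pointwise bounds, and by Bufetov and Shirai \cite{BS} for de Branges spaces. We know no reference for Proposition \ref{rigid} in the above generality. The evaluation of $\rho$ for the Bessel kernel, a separate result of \cite{B-cond}, is not revisited here.

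\subsection{Earlier proofs and the scheme of the argument.}
The proof in \cite{B-cond}, whose scheme is also followed in \cite{BQ}, has two parts. The first is the equivalence of Palm measures, imported from \cite{B-quasi}. It rests on the relation $L(p)=\frac{x-p}{x-q}L(q)$, on the principle \cite{B-mult} that multiplying the range of a projection by a function multiplies the measure by a multiplicative functional, and on a regularization both at infinity and at the pole $q$. The second part transfers quasi-invariance under piecewise isometries to the conditional measures and classifies the quasi-invariant measures.

We keep the relation between Palm subspaces, the principle just mentioned and the idea of centring divergent sums, all due to Bufetov, and we prove what we need of them. The argument is shortened in three places.
\begin{enumerate}
\item Each $L(p)$ is obtained from one fixed subspace $H$ by a \emph{bounded} multiplier, so no pole occurs.
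\item For a finite-dimensional subspace, the change of measure amounts to taking factors out of the rows of a determinant. One estimate, uniform over all subspaces of $L$, allows passage to the limit. The kernel of the new projection is never computed.
\item After division by the expected density, the Campbell measure of order $l$ is Lebesgue measure in its first variable. By symmetry, it is Lebesgue measure in all $l$ variables. This replaces the whole second part and gives both claims of the theorem.
\end{enumerate}

Several ingredients have precedents. The space $H$ is the domain of the Cayley transform of multiplication by $x$ in $L$, a classical object; for the structure of spaces with the division property, see \cite{BR}. Lemma \ref{lip} is a uniform variant of the continuity of regularized functionals in \cite{B-quasi}, \cite{B-decay}, and our function $G$ is a version of the Euler product of \cite{B-excess}. Olshanski \cite{Olsh} proved quasi-invariance for the Gamma kernel by a limit transition. Reading conditional laws from Campbell measures is classical \cite{Kall}. It is done in \cite{B-berg} for the Bergman kernel, whose Palm measures, unlike ours, are absolutely continuous with respect to the process. For the $\mathrm{Sine}_\beta$ process, a factorization like Proposition \ref{campbell} is deduced from the DLR equations in \cite{DHLM}; here the implication runs the other way.

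\section{Multiplicative functionals and first-order Palm measures.}

\subsection{Standard facts.}
For a closed subspace $M\subset L$, let $K_M$ denote the projection onto $M$ and also its kernel. If $(\varphi_j)$ is an orthonormal basis of $M$, then
$$
K_M(x,x)=\sum_j|\varphi_j(x)|^2\le\Pi(x,x).
$$
Let $\Prob_M$ be the point process with correlation functions $\det K_M(x_i,x_j)$, and let $\E_M$ be its expectation. Thus $\Prob=\Prob_L$ and $\Prob^p=\Prob_{L(p)}$. By a \emph{test function} we mean a bounded real Borel function with compact support in $U$. Apart from the Shirai--Takahashi theorem, we use only the following basic facts about these processes \cite{Macchi}, \cite{Sosh}, \cite{ST}.

For a test function $f$ we have
\begin{equation}\label{fred}
\E_M\prod_{x\in X}e^{f(x)}=\det\bigl(1+K_M(e^f-1)K_M\bigr),
\end{equation}
and such expectations determine the law of a point process. If $M$ has a finite basis $\varphi_1,\dots,\varphi_n$, not necessarily orthonormal, then $\Prob_M$ has exactly $n$ particles, with joint density proportional to $|\det\varphi_j(x_k)|^2$.

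\subsection{A common source for the Palm subspaces.}
Put
$$
H=\Bigl\{f\in L:\ \frac{f(x)}{x+i}\in L\Bigr\},\qquad g_p(x)=\frac{x-p}{x+i}.
$$
The subspace $H$ is closed, because $1/(x+i)$ is bounded.

\begin{lemma}\label{H}
Under Assumption \ref{div}, we have $L(p)=g_pH$ for every $p\in U$. The space $L\ominus H$ is spanned by one unit vector $\omega$, which has no zeros in $U$. In particular, $\Pi(x,x)=K_H(x,x)+|\omega(x)|^2>0$.
\end{lemma}

\begin{proof}
If $f\in H$, then $g_pf=f-(p+i)f/(x+i)$ lies in $L$ and vanishes at $p$. Conversely, let $\varphi\in L(p)$. Then $f=\varphi/g_p=\varphi+(p+i)\varphi/(x-p)$ lies in $L$, and so does $f/(x+i)=\varphi/(x-p)$. Hence $f\in H$.

Since $\operatorname{Re}g_p+p\operatorname{Im}g_p=|g_p|^2$, we have $\langle g_pf,f\rangle\ne0$ for every nonzero $f\in H$. So neither of the spaces $H$ and $L(p)$ contains a nonzero vector orthogonal to the other. Choosing $p$ with $L(p)\ne L$, we see that $H\ne L$. Also, a nonzero function in $L\ominus H$ belongs to no $L(p)$, that is, it has no zeros. This forces $\dim(L\ominus H)=1$.
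\end{proof}

\subsection{Multiplication of a subspace by a bounded function.}
Let $\|\cdot\|$ be the norm of the real space $L_2(m)$. For a closed subspace $M\subset L$ and a test function $u$, set
\begin{equation}\label{S}
S_M(u)=\sum_{x\in X}u(x)-\int u(x)K_M(x,x)\,dx .
\end{equation}
The first two correlation functions give
\begin{equation}\label{var}
\E_MS_M(u)^2=\int u(x)^2K_M(x,x)\,dx-\tr\,(K_MuK_M)^2\le\|u\|^2 .
\end{equation}
Therefore $S_M$ extends to a linear contraction from $L_2(m)$ to $L_2(\Prob_M)$. Truncating $u$, we see that \eqref{S} remains valid whenever $u(x)K_M(x,x)$ is integrable. For $c>0$, put
$$
\mathscr B_c=\{u\in L_2(m):\ u\le c,\ \|u\|\le c\}.
$$
By truncation again, the test functions lying in $\mathscr B_c$ are dense in $\mathscr B_c$.

\begin{lemma}\label{lip}
Let $C=\exp(c^2e^{2c})$. For every closed $M\subset L$ and all $u,v\in\mathscr B_c$, we have
$$
\E_Me^{2S_M(u)}\le C^2,\qquad \E_M\bigl|e^{S_M(u)}-e^{S_M(v)}\bigr|\le C\|u-v\| .
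$$
\end{lemma}

\begin{proof}
A self-adjoint trace class operator $A\ge-1$ satisfies $\det(1+A)\le e^{\tr A}$. So, for a test function $u\in\mathscr B_c$, formula \eqref{fred} gives
$$
\E_Me^{2S_M(u)}\le\exp\int(e^{2u}-1-2u)K_M(x,x)\,dx\le\exp\bigl(2e^{2c}\|u\|^2\bigr)\le C^2 .
$$
Fatou's lemma extends the bound to all of $\mathscr B_c$. The second bound follows from $|e^a-e^b|\le\frac12|a-b|(e^a+e^b)$, the Cauchy--Schwarz inequality and \eqref{var}.
\end{proof}

For $u\in L_2(m)$ bounded above, we may thus define the positive finite number $\Lambda_M(u)=\E_Me^{S_M(u)}$.

\begin{proposition}\label{mult}
Let $g$ be a bounded Borel function such that $u=\log|g|^2\in L_2(m)$. If $M$ and $gM$ are closed subspaces of $L$, then
$$
\Prob_{gM}=\Lambda_M(u)^{-1}e^{S_M(u)}\,\Prob_M .
$$
\end{proposition}

\begin{proof}
The claim is equivalent to the validity, for all test functions $f$, of the identity
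\begin{equation}\label{laplace}
\E_{gM}\prod_{x\in X}e^{f(x)}=\exp\Bigl(\int f(x)K_M(x,x)\,dx\Bigr)\frac{\Lambda_M(u+f)}{\Lambda_M(u)} .
\end{equation}
If $M$ has a finite basis $(\varphi_j)$, then $uK_M(x,x)$ is integrable by the Cauchy--Schwarz inequality, so $e^{S_M(u)}$ is a constant multiple of $\prod_{x\in X}|g(x)|^2$. The claim then follows from
$$
\bigl|\det\bigl(g(x_k)\varphi_j(x_k)\bigr)\bigr|^2=\prod_k|g(x_k)|^2\cdot|\det\varphi_j(x_k)|^2 .
$$

In general, take increasing finite-dimensional subspaces $M_n$ whose union is dense in $M$. Since $g$ is bounded, the union of the $gM_n$ is dense in $gM$. For a test function $h$, the operator $K_MhK_M$ is of trace class, and $K_{M_n}\to K_M$ strongly. Hence
$$
K_{M_n}hK_{M_n}=K_{M_n}(K_MhK_M)K_{M_n}\longrightarrow K_MhK_M
$$
in trace norm, and likewise for $gM_n$ and $gM$. By \eqref{fred}, the left side of \eqref{laplace} and the exponential factor, written for $M_n$, converge to those for $M$. For the same reason, $\Lambda_{M_n}(v)\to\Lambda_M(v)$ for every test function $v$. By Lemma \ref{lip}, the functions $\Lambda_{M_n}$ and $\Lambda_M$ have a common Lipschitz constant on each $\mathscr B_c$. So the convergence holds on all of $\mathscr B_c$, and in particular for $v=u$ and $v=u+f$. Thus \eqref{laplace} passes to the limit.
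\end{proof}

\subsection{Proof of Proposition \ref{reg}.}\label{euler}
Put
$$
u_p=\log|g_p|^2,\qquad v_p=u_p+2p\la,\qquad \kappa=\frac1{1+x^2}+|\la-\la_0| .
$$
The function $\kappa$ is bounded and $m$-integrable, so $m$ is finite on bounded sets and $\la\in L_2(m)$. Since $u_p(x)=-2p/x+O(x^{-2})$, we have $v_p=O(\kappa)$ as $|x|\to\infty$, uniformly for bounded $p$. The only singularity of $v_p$ is a logarithmic one at $p$, near which $m$ has bounded density. Hence $v_p\in L_1(m)\cap L_2(m)$ and $u_p\in L_2(m)$.

We first construct $\Omega$. Choose $R_n\uparrow\infty$ with $\sum_n\|(1-\chi_{R_n})\la\|^2<\infty$, and put
$$
T_R(X)=\sum_{x\in X}\chi_R(x)\la(x)-\int\chi_R\la\,dm .
$$
Let $\Omega$ consist of those $X$ for which $\sum_{x\in X}\kappa(x)<\infty$ and $T_{R_n}(X)$ has a finite limit. This set is stable under adding or removing a particle. By Lemma \ref{H},
$$
T_R=S_L(\chi_R\la)=S_H(\chi_R\la)-\int\chi_R\la|\omega|^2dx ,
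$$
and the last integral converges as $R\to\infty$. By \eqref{var} and the choice of $R_n$, the sequence $S_M(\chi_{R_n}\la)$ converges $\Prob_M$-almost surely for every $M$. Thus $\Prob(\Omega)=\Prob_H(\Omega)=1$.

For $X\in\Omega$ and $p\in U$, define
$$
G_R(p,X)=e^{2p\int\chi_R\la\,dm}\prod_{x\in X,\,|x|\le R}\frac{(x-p)^2}{1+x^2}
=e^{-2pT_R(X)}\prod_{x\in X,\,|x|\le R}e^{v_p(x)} .
$$
The last product converges absolutely as $R\to\infty$. So $G(p,X)=\lim_nG_{R_n}(p,X)$ exists, is jointly Borel, and vanishes exactly when $p\in X$. Clearly,
\begin{equation}\label{add}
G(p,X\cup\{t\})=\frac{(t-p)^2}{1+t^2}\,G(p,X),\qquad t\notin X .
\end{equation}
The expression under the limit in \eqref{psi} is $G_R(p,X)/G_R(q,X)$. It converges along $R_n$, for $q\notin X$, to
\begin{equation}\label{ratio}
\Psi_{p,q}(X)=G(p,X)/G(q,X).
\end{equation}

Next we identify $G$ under $\Prob_H$. We have $G_R(p,\cdot)=\exp\bigl(a_R(p)+S_H(\chi_Ru_p)\bigr)$, where
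$$
a_R(p)=\int\chi_R\bigl(v_pK_H(x,x)+2p\la|\omega|^2\bigr)\,dx
$$
has a finite limit $a(p)$. Since $\chi_Ru_p\to u_p$ in $L_2(m)$, it follows that
$$
G(p,\cdot)=\exp\bigl(a(p)+S_H(u_p)\bigr)\qquad\text{$\Prob_H$-almost surely}.
$$
Define $\rho(p)=\Pi(p,p)/\E_HG(p,\cdot)$, a positive Borel function. Lemma \ref{H} and Proposition \ref{mult}, applied to $M=H$ and $g=g_p$, give the key identity
\begin{equation}\label{key}
\Pi(p,p)\,\Prob^p=\rho(p)\,G(p,\cdot)\,\Prob_H\qquad\text{for every }p\in U .
\end{equation}
In particular, $\Prob^p(\Omega)=1$, and \eqref{rho} follows from \eqref{ratio} and \eqref{key}. Finally,
$$
\frac{G_R(p,\cdot)}{G_R(q,\cdot)}\,G(q,\cdot)=\exp\Bigl(a_R(p)-a_R(q)+a(q)+S_H\bigl(\chi_Ru_p+(1-\chi_R)u_q\bigr)\Bigr)
$$
tends to $G(p,\cdot)$ in $L_1(\Prob_H)$ by Lemma \ref{lip}. In view of \eqref{key}, this is the convergence of \eqref{psi} in $L_1(\Prob^q)$. \qed

\section{Campbell measures and conditional measures.}

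\subsection{Factorization of the Campbell measures.}
In this section all configurations belong to $\Omega$. Put
$$
w(p,Y)=\rho(p)\,G(p,Y),\qquad W_l(\bp,Y)=\Delta(\bp)^2\prod_{i=1}^lw(p_i,Y),\qquad W_0=1 .
$$
The function $W_l$ is symmetric in $p_1,\dots,p_l$. It is positive when these points are distinct and do not belong to $Y$.

\begin{proposition}\label{campbell}
For every $l\ge1$ there is a $\sigma$-finite measure $\nu_l$ on $\Omega$ such that, for all Borel $F\ge0$,
\begin{equation}\label{factor}
\E\sum_{\bp\subset X}F(\bp,X\setminus\bp)=\int_\Omega\int_{U^l}F(\bp,Y)\,W_l(\bp,Y)\,d\bp\,d\nu_l(Y).
\end{equation}
\end{proposition}

\begin{proof}
For Borel $F$ with values in $[0,\infty]$, set
$$
J(F)=\E\sum_{\bp\subset X}\frac{F(\bp,X\setminus\bp)}{W_l(\bp,X\setminus\bp)} .
$$
Write $\bp=(t,\bp')$, where $\bp'=(p_2,\dots,p_l)$. By \eqref{add},
$$
W_l(t,\bp',Y)=w(t,Y\cup\bp')\,V(\bp',Y),\qquad V(\bp',Y)=W_{l-1}(\bp',Y)\prod_{j=2}^l(1+p_j^2).
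$$
Apply \eqref{palm}, in order one, to the sum over $t$, and use \eqref{key}. This replaces $\E\sum_t$ by $\E_H\int dt\,w(t,X)$, where $X$ now stands for the particles other than $t$. The factor $w(t,X)$ is positive for all but countably many $t$, and it cancels the same factor in $W_l$. We obtain
$$
J(F)=\E_H\sum_{\bp'\subset X}\frac1{V(\bp',X\setminus\bp')}\int_UF(t,\bp',X\setminus\bp')\,dt .
$$
So $J(F)$ depends on $F$ only through $\int F\,dp_1$. But $J$ is invariant under permutations of $p_1,\dots,p_l$. Hence, for each $j$, it depends on $F$ only through $\int F\,dp_j$.

Fix a positive probability density $\theta$ on $U$. Replacing $F$ by $\theta(p_j)\int F\,dp_j$ does not change $J(F)$. Doing this for $j=1,\dots,l$ in turn gives
$$
J(F)=\int_\Omega\int_{U^l}F(\bp,Y)\,d\bp\,d\nu_l(Y),\qquad
\nu_l(\mathscr Z):=J\bigl(\theta(p_1)\cdots\theta(p_l)\mathbf 1_{\mathscr Z}(Y)\bigr).
$$
Substituting $FW_l$ for $F$, we get \eqref{factor}. If $F$ is the indicator of a compact cube in $U^l$, then the left side of \eqref{factor} is finite and the inner integral on the right is positive for every $Y$. Therefore $\nu_l$ is $\sigma$-finite.
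\end{proof}

\subsection{Proof of Theorem \ref{main}.}
Comparison of \eqref{palm} with \eqref{factor} shows that
$$
\det\Pi(p_i,p_j)\,\Prob^{\bp}=W_l(\bp,\cdot)\,\nu_l\qquad\text{for almost every }\bp .
$$
By Fubini's theorem, for almost every $\bp$ the density $W_l(\bp,\cdot)$ is positive $\nu_l$-almost everywhere. If $l\le\dim L$, then the process has at least $l$ particles, so $\nu_l\ne0$ and the determinant is positive for almost every $\bp$. Dividing the identities for $\bp$ and $\bq$ and using \eqref{ratio}, we obtain Claim 1.

For Claim 2, let $l\ge1$, the case $l=0$ being trivial. Take a Borel function $f(\bp,Y)\ge0$, symmetric in $\bp$. Apply \eqref{factor} to $f$ times the indicator of $\{\bp\in I^l,\ Y\cap I=\varnothing\}$. The sum on the left is nonzero only if $\#_I(X)=l$, and then it runs over the $l!$ orderings of $X\cap I$. Hence
$$
\E\bigl[\mathbf 1_{\{\#_I=l\}}f(X\cap I,X\setminus I)\bigr]
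=\frac1{l!}\int_{\{Y\cap I=\varnothing\}}\int_{I^l}f(\bp,Y)\,W_l(\bp,Y)\,d\bp\,d\nu_l(Y).
$$
Taking $f=1$ shows that $\int_{I^l}W_l(\bp,Y)\,d\bp$ is finite for $\nu_l$-almost every such $Y$. The displayed identity then says that, given $\#_I(X)=l$ and $X\setminus I=Y$, the particles in $I$ have density proportional to $W_l(\cdot,Y)$. By rigidity, $\#_I(X)$ is determined by $X\setminus I$, so this conditional law is $\Prob(\cdot\,|X;U\setminus I)$. Claim 2 follows, with
$$
\rho_{I,X}(t)=\rho(t)\,G(t,X\setminus I).
$$
The formula for $\rho_{I,X}(p)/\rho_{I,X}(q)$ is \eqref{ratio}. The proof of Theorem \ref{main} is complete. \qed

\section{Rigidity and the sine-process.}\label{compl}

\subsection{Proof of Proposition \ref{rigid}.}
As in \cite{GP}, we look for additive statistics of small variance whose symbols tend to $1$. For a bounded function $\phi$, put $A(\phi)=(1-\Pi)\phi\Pi$. If $\phi$ is also real and $m$-integrable, then the equality in \eqref{var}, extended by truncation, reads
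$$
\E S_L(\phi)^2=\|A(\phi)\|_{HS}^2 ,
$$
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

Assumption \ref{div} is preserved by the change of variable $x\mapsto Rx$, for real $R\ne0$. By Lemma \ref{H}, the space $\{f\in L:f/(x+iR)\in L\}$ therefore has codimension one in $L$. So $A\bigl(iR/(x+iR)\bigr)$ is a contraction of rank at most one. The function
$$
\phi_R(x)=\frac{R^2}{x^2+R^2}=\frac12\Bigl(\frac{iR}{x+iR}+\frac{-iR}{x-iR}\Bigr)
$$
is $m$-integrable by Assumption \ref{growth}, and we conclude that $\|A(\phi_R)\|_{HS}\le1$.

As $R\to\infty$, we have $\phi_R\to1$ pointwise and boundedly, so $A(\phi_R)\to0$ strongly. Being bounded in the Hilbert space of Hilbert--Schmidt operators, $A(\phi_R)$ tends to zero weakly in that space. By Mazur's lemma, there is a finite convex combination $\psi_n$ of the functions $\phi_R$, $R\ge n$, with $\|A(\psi_n)\|_{HS}\le2^{-n}$. Then $\psi_n\to1$ pointwise and $S_L(\psi_n)\to0$ almost surely. For compact $B\subset U$ we thus have, almost surely,
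$$
\#_B(X)=\lim_{n\to\infty}\Bigl(\int\psi_n\,dm-\sum_{x\in X\setminus B}\psi_n(x)\Bigr).
$$
The right side is a function of $X\setminus B$. \qed

\subsection{Proof of Corollary \ref{sine}.}
Here $L$ is the Paley--Wiener space, which has the division property, and $m$ is Lebesgue measure. Take $\la=\la_0$. This function is odd, so the exponential factor in \eqref{psi} equals $1$.

The reflection $\sigma(x)=p+q-x$ takes $\Prob^p$ to $\Prob^q$ and turns $(x-p)^2/(x-q)^2$ into its reciprocal. It changes $[-R,R]$ by a set of bounded length, on which the logarithm of this ratio is $O(1/R)$. Since $\Prob^p$ has intensity at most $1$, this change does not affect the limit in probability. Hence $\Psi_{p,q}\circ\sigma=\Psi_{q,p}$ holds $\Prob^p$-almost surely, and
$$
\int\Psi_{p,q}\,d\Prob^q=\int\Psi_{q,p}\,d\Prob^p .
$$
By \eqref{rho}, this means $\rho(q)/\rho(p)=\rho(p)/\rho(q)$. So $\rho$ is constant. \qed

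\end{document}
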